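\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\def\Ric{\text{\rm Ric}}
\def\R{\mathcal{R}}
\def\E{\mathcal{E}}
\def\Vol{\mathrm{Vol}}
\def\e{\varepsilon}

\begin{document}

\title[An elementary proof of a gap theorem]
{An elementary proof of a gap theorem on locally conformally flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C18, 53C20, 53C21}
\keywords{locally conformally flat, gap theorem, developing map}

\begin{abstract}
Hsiao and Lee proved that a complete locally conformally flat manifold of
dimension $n\geq 5$ with non-negative Ricci curvature is flat if a scaling
invariant integral of its scalar curvature is uniformly small. We give a short
proof, valid for all $n\geq 3$. It bounds the conformal factor of a developing
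map by integrating along broken geodesics, and uses no geometric flow,
potential theory or classification theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$, $n\geq 3$, be a complete connected Riemannian manifold. It is
\textit{locally conformally flat} if each point has a neighborhood on which
$e^{2u}g$ is flat for some smooth function $u$. We write $\R$ for the scalar
curvature of $g$ and
\begin{equation*}
k(x,r):=\fint_{B(x,r)}\R\,d\mathrm{vol}_g
\end{equation*}
for its average on a geodesic ball. A gap theorem asserts that, under a
non-negative curvature condition, fast decay of $k$ forces $g$ to be flat. The
model result is Ni's theorem \cite{Ni} for K\"ahler manifolds with non-negative
bisectional curvature.

For locally conformally flat manifolds with $\Ric\geq0$ and bounded curvature,
gap theorems were obtained by Chen-Zhu \cite{ChenZhu} and L.~Ma \cite{LMa}
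through the Yamabe flow. Hsiao-Lee \cite[Theorem 1.1]{HsiaoLee} dispensed with
the curvature bound and proved the following for non-compact $M$ and $n\geq5$.

\begin{thm}\label{thm:main}
For each $n\geq 3$ there is $\e_0(n)>0$ with the following property. If
$(M^n,g)$ is complete and locally conformally flat, $\Ric\geq 0$, and
\begin{equation*}
\int_0^\infty r\,k(x,r)\,dr\leq \e_0\quad\text{for all }x\in M,
\end{equation*}
then $(M,g)$ is flat.
\end{thm}

The proof in \cite{HsiaoLee} constructs an immortal Yamabe flow, bounds its
curvature using heat kernel estimates and local maximum principles, and ends
with Chow's Harnack inequality. More recently, S.~Ma \cite[Theorem 1.4]{SMa}
proved a stronger theorem for all $n\geq3$: it suffices that the integral be
finite, or that $k(x,r)=o(r^{-2})$, at a single point $x$. That proof reduces
to conformal metrics on $\mathbb{R}^n$ by the classification of Zhu \cite{Zhu}
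and Carron-Herzlich \cite{CarronHerzlich}. It then computes the asymptotics of
volume and total scalar curvature by refining the singularity estimates of
Ma-Qing \cite{MaQing} for $n$-superharmonic functions. For $n=3$,
Chan-Lee-Li \cite{ChanLeeLi} have obtained a gap theorem without conformal
flatness.

Thus the statement of Theorem~\ref{thm:main} is known, and we do not recover
the sharper form in \cite{SMa}. Our contribution is a short proof. Besides
standard curvature formulas, it quotes only three facts: the existence of the
developing map, Bishop-Gromov volume comparison, and the segment inequality,
which is itself a consequence of volume comparison. No differential equation
has to be solved, and we never need to know that the developing map is
injective.

As in \cite{LMa,HsiaoLee}, the integral assumption serves to bound a conformal
factor. Our strategy is to apply it directly to the \textit{flat} metric
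$e^{2u}g$ given by a developing map of the universal cover. A M\"obius
transformation makes $u$ and $\nabla u$ vanish at any chosen point $z$.
Integrating twice along a path from $z$ to $x$ then bounds $u(x)$, provided that
the integral of $\R$ along the path, weighted by the remaining length, is
small. By averaging, we find one point $z$ from which every point of a given
ball is reached by such a path. Hence $|u|\leq 2$ on that ball, however large it
is. Finally $\Ric\geq0$ makes $u$ an $n$-subharmonic function, and a logarithmic
cut-off shows that $u$ becomes constant as the ball exhausts the manifold.

Section~\ref{sec:eqn} records three identities for flat conformal metrics.
Section~\ref{sec:path} constructs the paths, and Section~\ref{sec:est} contains
the two estimates for the conformal factor. They are applied to the developing
map in Section~\ref{sec:exist}, where Theorem~\ref{thm:main} is proved.
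Throughout, $C$ denotes a positive constant depending only on $n$, which may
change from line to line. Balls, norms, derivatives and integrals are taken
with respect to $g$.

\section{Equations for flat conformal metrics}\label{sec:eqn}

We work with the Schouten tensor
\begin{equation*}
A:=\frac1{n-2}\left(\Ric-\frac{\R}{2(n-1)}\,g\right),
\end{equation*}
which we also regard as an endomorphism. If $\Ric\geq0$, then the eigenvalues of
$\Ric$ lie in $[0,\R]$, and so
\begin{equation}\label{eqn:A}
|A(v)|\leq \R\,|v|\quad\text{for all }v\in TM.
\end{equation}
The Schouten tensor of $e^{2u}g$ is
$A-\nabla^2u+du\otimes du-\frac12|\nabla u|^2g$. When $e^{2u}g$ is flat, we
therefore have
\begin{equation}\label{eqn:hess}
\nabla^2u=A+du\otimes du-\tfrac12|\nabla u|^2g.
\end{equation}

The following consequences of \eqref{eqn:hess} are known. The second is the
$n$-Laplace equation used by Ma-Qing \cite{MaQing}, written with respect to
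$g$. The third is one component of the equation for a parallel tractor
\cite{BEG}.

\begin{lma}\label{lma:eqn}
Suppose $e^{2u}g$ is flat on an open set, and let $h:=e^{-u/2}$. Then on this
set,
\begin{gather}
\R=2(n-1)\Delta u+(n-1)(n-2)|\nabla u|^2,\label{eqn:scal}\\
\mathrm{div}\left(|\nabla u|^{n-2}\nabla u\right)
 =|\nabla u|^{n-4}\,\Ric(\nabla u,\nabla u),\label{eqn:nlap}\\
\nabla|\nabla h|^2=-h\,A(\nabla h),\label{eqn:grad}
\end{gather}
where the right side of \eqref{eqn:nlap} is read as $0$ when $\nabla u=0$.
\end{lma}

\begin{proof}
Since $\mathrm{tr}\,A=\frac{\R}{2(n-1)}$, the trace of \eqref{eqn:hess} is
\eqref{eqn:scal}. Applying \eqref{eqn:hess} to $\nabla u$ gives
\begin{equation}\label{eqn:hess-grad}
\nabla^2u(\nabla u)=A(\nabla u)+\tfrac12|\nabla u|^2\nabla u.
\end{equation}
By \eqref{eqn:scal} and \eqref{eqn:hess-grad},
\begin{equation*}
\begin{split}
|\nabla u|^2\Delta u+(n-2)\nabla^2u(\nabla u,\nabla u)
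&=\frac{\R\,|\nabla u|^2}{2(n-1)}+(n-2)A(\nabla u,\nabla u)\\
&=\Ric(\nabla u,\nabla u).
\end{split}
\end{equation*}
Multiplying by $|\nabla u|^{n-4}$ proves \eqref{eqn:nlap} where
$\nabla u\neq0$. It also holds where $\nabla u=0$, because the map
$v\mapsto|v|^{n-2}v$ is $C^1$ with vanishing derivative at $v=0$. Lastly
$|\nabla h|^2=\frac14e^{-u}|\nabla u|^2$, so \eqref{eqn:hess-grad} yields
$\nabla|\nabla h|^2=\frac12e^{-u}A(\nabla u)=-hA(\nabla h)$.
\end{proof}

\section{Curvature estimates along paths}\label{sec:path}

Conformal flatness plays no role in this section. We consider complete manifolds
with $\Ric\geq0$ such that, for some $\e>0$,
\begin{equation}\label{eqn:ass}
\int_0^\infty r\,k(x,r)\,dr\leq\e\quad\text{for all }x\in M.
\end{equation}
This condition passes to the universal cover by the covering lemma of
Kapovitch-Wilking \cite{KapovitchWilking}; see also \cite[Lemma 2.2]{ChanLee},
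where the same reduction is made. We give the short argument.

\begin{lma}\label{lma:cover}
If $(M,g)$ is complete, has $\Ric\geq0$ and satisfies \eqref{eqn:ass}, then its
universal cover satisfies \eqref{eqn:ass} with $3^n\e$ in place of $\e$.
\end{lma}

\begin{proof}
Let $\tilde x$ be a lift of $x$. For $y\in B(x,r)$, let $m(y)$ be the number of
lifts of $y$ in $B(\tilde x,r)$. Any $y'\in B(x,r)$ is joined to $y$ by a path of
length less than $2r$. Lifting this path shows that $y'$ has at least $m(y)$
lifts in $B(\tilde x,3r)$. Hence by volume comparison,
\begin{equation*}
m(y)\,\Vol\,B(x,r)\leq\Vol\,B(\tilde x,3r)\leq3^n\,\Vol\,B(\tilde x,r).
\end{equation*}
Since $\int_{B(\tilde x,r)}\R=\int_{B(x,r)}m\R$ and $\R\geq0$, we get
$k(\tilde x,r)\leq3^nk(x,r)$.
\end{proof}

For a piecewise smooth path $\gamma:[0,\ell]\to M$ of unit speed, we define
\begin{equation*}
\E(\gamma):=\int_0^\ell(\ell-s)\,\R(\gamma(s))\,ds.
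\end{equation*}
Let $F(y,y')$ be the minimum of $\int_\sigma\R\,ds$ over the minimizing geodesics
$\sigma$ from $y$ to $y'$. On a complete manifold with $\Ric\geq0$, the segment
inequality of Cheeger-Colding \cite[Theorem 2.11]{CheegerColding}, applied to
the non-negative function $\R$, states that for every ball,
\begin{equation}\label{eqn:segment}
\fint_{B(x,r)}\fint_{B(x,r)}F(y,y')\,dy\,dy'\leq Cr\,k(x,2r).
\end{equation}
We use it on a dyadic chain of balls, a device familiar from the theory of
Poincar\'e inequalities \cite{HajlaszKoskela}.

\begin{prop}\label{prop:path}
There is $C_0(n)>0$ such that the following is true. Suppose $(M,g)$ is
complete, has $\Ric\geq0$ and satisfies \eqref{eqn:ass}. Then for any $p\in M$
and $L>0$ there is $z\in M$ such that every $x\in B(p,L)$ admits a path $\gamma$
from $z$ to $x$ with $\E(\gamma)\leq C_0\e$.
\end{prop}

\begin{proof}
Volume comparison gives $k(x,r)\leq2^nk(x,s)$ for $s\in[r,2r]$, so that
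$r^2k(x,r)\leq2^n\int_r^{2r}s\,k(x,s)\,ds$. With $r_j:=2^{-j}L$, it follows that
\begin{equation}\label{eqn:dyadic}
\sum_{j\in\mathbb{Z}}r_j^2\,k(x,r_j)\leq2^n\e\quad\text{for all }x\in M.
\end{equation}
By \eqref{eqn:segment} and \eqref{eqn:dyadic}, we can choose $z\in B(p,2L)$ such
that
\begin{equation}\label{eqn:z}
\fint_{B(p,2L)}F(z,y)\,dy\leq CL\,k(p,4L)\leq C\e L^{-1}.
\end{equation}

Now let $x\in B(p,L)$, $B_j:=B(x,r_j)$ and $N\geq1$. Given points $y_j\in B_j$
for $0\leq j\leq N$, let $\gamma$ be the broken geodesic
\begin{equation*}
z\to y_0\to y_1\to\cdots\to y_N\to x
\end{equation*}
whose pieces are minimizing geodesics realizing $F$. We have
$d(y_j,y_{j+1})\leq r_j+r_{j+1}=3(r_j-r_{j+1})$ and $d(y_N,x)\leq r_N$, so the
part of $\gamma$ after $y_j$ has length at most $3r_j$. As $d(z,y_0)\leq4L$, the
whole path has length at most $7L$. Therefore
\begin{equation}\label{eqn:cost}
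\E(\gamma)\leq7L\,F(z,y_0)+3\sum_{j=0}^{N-1}r_jF(y_j,y_{j+1})
 +r_N^2\sup_{B_0}\R.
\end{equation}
Fix $N$ so large that the last term is at most $\e$.

We average the right side of \eqref{eqn:cost} over $B_0\times\cdots\times B_N$.
Since $B_0\subset B(p,2L)\subset B(x,3L)$, volume comparison and \eqref{eqn:z}
show that the first term has average at most $C\e$. Since $B_{j+1}\subset B_j$
and $\Vol\,B_j\leq2^n\,\Vol\,B_{j+1}$, inequality \eqref{eqn:segment} gives
\begin{equation*}
r_j\fint_{B_j}\fint_{B_{j+1}}F\leq2^nr_j\fint_{B_j}\fint_{B_j}F
\leq Cr_{j-1}^2\,k(x,r_{j-1}).
\end{equation*}
By \eqref{eqn:dyadic}, these terms add up to at most $C\e$. The right side of
\eqref{eqn:cost} thus has average at most $C_0(n)\e$, and so some choice of
$y_0,\dots,y_N$ gives the required path.
\end{proof}

\section{A-priori estimates for the conformal factor}\label{sec:est}

In this section $(M,g)$ is complete with $\Ric\geq0$. The first estimate
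explains the definition of $\E$. We state it for $h=e^{-u/2}$ and allow $h$ to
vanish, since a developing map may take the value $\infty$.

\begin{lma}\label{lma:C0}
Let $h:M\to[0,\infty)$ be a continuous function and $z\in M$ a point such that
\begin{enumerate}
\item[(i)] on $\{h>0\}$, the function $h$ is smooth and $h^{-4}g$ is flat;
\item[(ii)] $h(z)=1$ and $\nabla h(z)=0$.
\end{enumerate}
If $\gamma:[0,\ell]\to M$ is a path from $z$ to $x$ with
$\E(\gamma)\leq\frac12$, then $|h(x)-1|<\frac12$.
\end{lma}

\begin{proof}
Otherwise there is a first $t\in(0,\ell]$ with $|h(\gamma(t))-1|=\frac12$. On
$[0,t]$ we have $\frac12\leq h\circ\gamma\leq\frac32$. By \eqref{eqn:grad} and
\eqref{eqn:A}, the function $f:=|\nabla h|\circ\gamma$ satisfies
$|(f^2)'|\leq\frac32\R f$ there, away from the corners of $\gamma$. Hence
$(\sqrt{f^2+\delta})'\leq\frac34\R$ for every $\delta>0$. Integrating from
$f(0)=0$ and letting $\delta\to0$, we obtain
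$f(\tau)\leq\frac34\int_0^\tau\R(\gamma(s))\,ds$ for $\tau\leq t$. A second
integration gives
\begin{equation*}
\frac12=|h(\gamma(t))-1|\leq\int_0^tf(\tau)\,d\tau
\leq\frac34\int_0^t(t-s)\,\R(\gamma(s))\,ds\leq\frac34\,\E(\gamma)\leq\frac38,
\end{equation*}
which is absurd.
\end{proof}

The second estimate is the classical cut-off argument behind the Liouville
theorem for bounded $n$-subharmonic functions, cf.\ \cite{HKM}.

\begin{lma}\label{lma:energy}
Suppose $u$ is smooth, $e^{2u}g$ is flat and $|u|\leq2$ on $B(p,2L)$. Then for
$0<r<L$,
\begin{equation*}
\int_{B(p,r)}|\nabla u|^n\leq C\left(\log\frac Lr\right)^{1-n}.
\end{equation*}
\end{lma}

\begin{proof}
Write $\rho:=d(p,\cdot)$. Let $\eta$ be the Lipschitz function which equals $1$
for $\rho\leq r$, equals $\log(L/\rho)/\log(L/r)$ for $r\leq\rho\leq L$, and
vanishes for $\rho\geq L$. By \eqref{eqn:nlap} and $\Ric\geq0$, we have
$\mathrm{div}(|\nabla u|^{n-2}\nabla u)\geq0$. Multiplying by $\eta^ne^u$,
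integrating by parts and using H\"older's inequality, we find
\begin{equation*}
I:=\int\eta^ne^u|\nabla u|^n
\leq n\int\eta^{n-1}e^u|\nabla u|^{n-1}|\nabla\eta|
\leq n\,I^{\frac{n-1}n}\left(\int e^u|\nabla\eta|^n\right)^{\frac1n}.
\end{equation*}
Thus $I\leq n^n\int e^u|\nabla\eta|^n$. As $|u|\leq2$, volume comparison in polar
coordinates now yields
\begin{equation*}
\int_{B(p,r)}|\nabla u|^n\leq C\int|\nabla\eta|^n
\leq C\left(\log\frac Lr\right)^{-n}\int_r^L\frac{s^{n-1}}{s^n}\,ds
=C\left(\log\frac Lr\right)^{1-n}.\qedhere
\end{equation*}
\end{proof}

\section{Existence of uniformly conformal flat metrics}\label{sec:exist}

By Kuiper \cite{Kuiper}, a simply connected locally conformally flat manifold of
dimension $n\geq3$ has a developing map, that is, a conformal local
diffeomorphism $\Phi:M\to\mathbb{S}^n=\mathbb{R}^n\cup\{\infty\}$. We normalize it
at the point found in Proposition~\ref{prop:path}.

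\begin{prop}\label{prop:flat}
Suppose $(M,g)$ is complete, simply connected and locally conformally flat, has
$\Ric\geq0$, and satisfies \eqref{eqn:ass} with $\e=(2C_0)^{-1}$. Then on every
ball $B(p,L)$ there is a smooth function $u$ such that $e^{2u}g$ is flat and
$|u|\leq2$.
\end{prop}

\begin{proof}
Let $z$ be given by Proposition~\ref{prop:path}, and let $\Phi$ be a developing
map. After a rotation of $\mathbb{S}^n$, we have $\Phi(z)=0$. On
$U:=\Phi^{-1}(\mathbb{R}^n)$ define $u$ by $\Phi^*g_{\mathbb{R}^n}=e^{2u}g$. This
metric is flat.

Let $\iota(y):=y/|y|^2$. For $a>0$ and $b\in\mathbb{R}^n$, the M\"obius
transformation $y\mapsto a\,\iota(\iota(y)+b)$ fixes $0$ and stretches Euclidean
lengths by the factor
\begin{equation*}
\frac{a}{1+2\langle b,y\rangle+|b|^2|y|^2}.
\end{equation*}
Composing $\Phi$ with it adds $\log a$ to $u(z)$ and
$-2\langle b,d\Phi_z(\cdot)\rangle$ to $du_z$. Since $d\Phi_z$ is invertible, we
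may assume that $\Phi$ was chosen with $u(z)=0$ and $\nabla u(z)=0$.

Write $\Phi^*g_{\mathbb{S}^n}=\lambda^2g$, where $\lambda$ is smooth and positive on
all of $M$. As $g_{\mathbb{S}^n}=4(1+|y|^2)^{-2}g_{\mathbb{R}^n}$, on $U$ we have
\begin{equation*}
h:=e^{-u/2}=\left(\frac{2}{\lambda\,(1+|\Phi|^2)}\right)^{1/2}.
\end{equation*}
So $h$ extends continuously by zero to $M\setminus U$, and it satisfies (i) and
(ii) of Lemma~\ref{lma:C0}. By the choice of $z$, every $x\in B(p,L)$ is reached
from $z$ by a path with $\E(\gamma)\leq C_0\e=\frac12$. Hence
$\frac12<h<\frac32$ on $B(p,L)$. This shows that $B(p,L)\subset U$ and that
$|u|=2|\log h|\leq2$ on $B(p,L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\e_0:=3^{-n}(2C_0)^{-1}$. It suffices to show that the universal cover is
flat, so by Lemma~\ref{lma:cover} we may assume that $(M,g)$ is as in
Proposition~\ref{prop:flat}. Fix $p\in M$. For each $L>0$, that proposition
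provides a function $u_L$ on $B(p,2L)$ with $e^{2u_L}g$ flat and $|u_L|\leq2$. By
Lemma~\ref{lma:energy}, $\int_{B(p,r)}|\nabla u_L|^n\to0$ as $L\to\infty$, for
every fixed $r$.

Let $\varphi\in C_c^\infty(M)$. For large $L$, equation \eqref{eqn:scal} gives
\begin{equation*}
\int_M\R\,\varphi=-2(n-1)\int_M\langle\nabla u_L,\nabla\varphi\rangle
+(n-1)(n-2)\int_M|\nabla u_L|^2\varphi.
\end{equation*}
The left side does not depend on $L$, while the right side tends to $0$ by
H\"older's inequality. Thus $\R\equiv0$, and $\Ric\geq0$ forces $\Ric\equiv0$. The
Weyl tensor vanishes by local conformal flatness, so $g$ is flat.
\end{proof}

\end{document}
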